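\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz,enumitem}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{algo}{Algorithm}
\DeclareMathOperator{\Pa}{Pa}
\DeclareMathOperator{\Sib}{Sib}
\DeclareMathOperator{\Car}{Car}
\newcommand{\G}{\mathcal G}
\newcommand{\Hh}{\mathcal H}
\newcommand{\R}{\mathcal R}
\newcommand{\E}{\mathcal E}
\newcommand{\N}{\mathcal N}
\newcommand{\A}{\mathcal A}
\newcommand{\T}{\mathcal T}
\newcommand{\X}{\mathbf X}
\newcommand{\Y}{\mathbf Y}
\newcommand{\bi}{\leftrightarrow}
\newcommand{\eff}{f(\mathbf y\mid do(\mathbf x))}

\title{Identifying causal effects in\\ nested Markov equivalence classes}
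\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a necessary and sufficient graphical criterion for identifying causal effects when hidden confounding is unrestricted and the causal graph is known only through the equality constraints that it places on discrete observational data. These include Verma constraints as well as conditional independences, and they determine the graph up to nested Markov equivalence. Earlier complete criteria for an unknown graph use conditional independences alone. We summarize the class by an essential graph. An effect is identified exactly when no proper possibly causal path from the treatments to the responses starts with an undirected or invisible edge of this graph, and one orientation of it has no hedge. The criterion is checked in polynomial time from any member of the class and comes with an identification formula. It covers every effect identified from a partial ancestral graph, and it can identify effects from data that satisfy no conditional independence at all.
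\end{abstract}

\section{INTRODUCTION}

Observational data rarely single out one causal graph. An analyst who cannot experiment therefore needs to know which causal effects have the same value under all the graphs that the data leave open.

Without hidden variables, \citet{perkovic20} answered this question. Given a Markov equivalence class and background knowledge, the effect of $\X$ on $\Y$ is identified exactly when no proper possibly causal path from $\X$ to $\Y$ starts with an undirected edge. With hidden variables and a known graph, the answer is the ID algorithm \citep{tian02a,shpitser06,huang06}. With hidden variables and an unknown graph, the strongest results are the complete algorithms for partial ancestral graphs (PAGs) of \citet{jaber19,jaber22}, and the extension to selection bias of \citet{chen26}.

A PAG records only conditional independences. Hidden variable models also imply equalities of another kind, known as Verma constraints \citep{robins86,verma90,tian02b}. The nested Markov model \citep{richardson23} collects both kinds, and for discrete variables there are no further equality constraints \citep{evans18}. So the counterpart of the class studied by \citet{perkovic20} is the \emph{nested} Markov equivalence class. Completeness for PAGs does not tell us what can be identified in it.

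\begin{figure}[h]
\centering
\newcommand{\base}[2]{\begin{tikzpicture}[>=stealth,xscale=1.15]
\node (z) at (0,0) {$z$}; \node (x) at (1,0) {$x$};
\node (m) at (2,0) {$m$}; \node (y) at (3,0) {$y$};
\draw[->] (x)--(m); \draw[->] (m)--(y);
\draw[<->] (x) to[bend left=45] (y);
\draw[#1] (z)--(x); \draw[#2] (z) to[bend right=45] (m);
\end{tikzpicture}}
(a) \base{->}{->}\quad (b) \base{<->}{->}\quad (c) \base{->}{<->}
\caption{Three nested Markov equivalent graphs. Graph (a) is their essential graph.}
\label{fig:verma}
\end{figure}

To see the difference, consider Figure \ref{fig:verma}(a). It implies no conditional independence, so its PAG is complete, has only circle marks, and identifies no effect. It does imply that $\sum_x f(x\mid z)f(y\mid z,x,m)$ is free of $z$. \citet{bhattacharya22} used this constraint to test the front-door model, and \citet{shpitser09} used such constraints to test edges. We know of no general method that turns them into identification results.

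In this paper we solve the identification problem for nested Markov equivalence classes (Theorem \ref{thm:main}). The input is any one graph with the right constraints, such as the output of a score-based search \citep{shpitser12}. The class may be exponentially large, its members may disagree on the causal order, and it need not have a largest member on which to run the ID algorithm. Even so, the answer is the path condition of \citet{perkovic20}, extended to invisible edges and combined with a single run of the ID algorithm. Corollary \ref{cor:order} treats a known temporal order, and Section \ref{sec:pag} compares the criterion to identification in PAGs. Proofs not given in the main text are in the Appendix.

\section{PRELIMINARIES}\label{sec:prelim}

Lower case letters denote nodes and capitals denote sets of nodes. The treatments $\X$ and responses $\Y$ are disjoint sets, with values $\mathbf x$ and $\mathbf y$. Observed variables have finite state spaces with at least two elements. Hidden variables are unrestricted.

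\textbf{Nodes, Edges And Subgraphs.} An acyclic directed mixed graph (ADMG) $\G$ on $V$ has directed edges $a\to b$, bidirected edges $a\bi b$, and no directed cycle. A pair joined by both kinds is a \emph{bow}. We write $\G_S$ for the subgraph induced by $S$, and $\G\subseteq\Hh$ if $\Hh$ has the same nodes and all the edges of $\G$.

\textbf{Ancestral Relationships.} If $a\bi b$, then $a$ and $b$ are \emph{siblings}. The sets $\Pa(S)$ and $\Sib(S)$ contain all parents and all siblings of nodes in $S$, and may meet $S$. Every node is its own ancestor and descendant. An \emph{order} of $\G$ is a total order in which parents precede children.

\textbf{Districts.} A nonempty set is \emph{connected} if any two of its nodes are linked by a bidirected path inside the set. The \emph{districts} of $\G_S$ are the maximal connected subsets of $S$.

\textbf{Causal Models.} A \emph{causal model} for $\G$ has finitely many independent hidden variables, each attached to a set of pairwise siblings. It gives each node a conditional density, given its parents and the hidden variables attached to it. The observational density $f$ is the product of these conditionals, averaged over the hidden variables. Omitting the factors of $\X$ and fixing $\mathbf x$ gives the interventional density, whose margin on $\Y$ is $\eff$. Every hidden variable DAG can be put in this form \citep{evans16}.

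\textbf{Reachable Sets And Kernels.} Let $f$ be a positive density. The set $V$ is \emph{reachable}, with \emph{kernel} $f_V=f$. If $S$ is reachable, then so are the following subsets $T$.
\begin{itemize}[nosep]
\item A set $T$ that contains its parents in $\G_S$. Here $f_T$ is the sum of $f_S$ over the variables in $S\setminus T$.
\item A district $T$ of $\G_S$. Here $f_T$ is the product over $v\in T$ of the conditional density, computed from $f_S$, of $v$ given its predecessors in $S$ in an order of $\G$.
\end{itemize}

\textbf{Nested Markov Equivalence.} The \emph{nested Markov model} $\N(\G)$ consists of the positive $f$ for which every such kernel $f_T$ depends only on $T\cup\Pa(T)$. The kernels then do not depend on the steps used to reach them \citep{evans19,richardson23}. Graphs $\G,\G'$ are \emph{equivalent} if $\N(\G)=\N(\G')$ for all state spaces. We write $[\G]$ for the class of $\G$ and call its elements \emph{members}.

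\textbf{Carriers.} A node of $C$ is \emph{sterile} in $C$ if it has no child in $C$. A connected set $C$ is a \emph{carrier} of $A$ if every sterile node of $C$ is in $A$, and $A\subseteq C\cup\Pa(C)$. Let $\A(\G)$ be the family of sets that have a carrier. Adjacent pairs have a carrier, and $\G$ is \emph{maximal} if no other pairs do.

\textbf{Hedges.} Let $\Y^*(\G)$ be the set of ancestors of $\Y$ in $\G_{V\setminus\X}$. A \emph{hedge} is a pair $F'\subseteq F$, where $F'$ is a connected subset of $\Y^*(\G)$ and $F$ is a carrier of $F'$ that meets $\X$. When $\G$ is known, the effect is identifiable exactly when there is no hedge (Theorem \ref{thm:id}). It then equals
\begin{equation}\label{eq:phi}
\Phi_\G(f)=\sum_{\Y^*(\G)\setminus\Y}\ \prod_{D} f_D\Big|_{\X=\mathbf x},
\end{equation}
where $D$ ranges over the districts of $\G_{\Y^*(\G)}$.

\section{RESULTS}

The following definition is the analogue of those of \citet{jaber19} and \citet{perkovic20}.

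\begin{definition}[\textbf{Identifiability in the class}]
The effect of $\X$ on $\Y$ is identifiable in $[\G]$ if any two causal models, for any two members of $[\G]$, that have the same positive observational density also have the same $\eff$.
\end{definition}

\subsection{A NECESSARY CONDITION FOR IDENTIFICATION}\label{sec:nec}

We begin with edges whose type the data cannot determine.

\begin{definition}[\textbf{Absorbed set, invisible edge}]
A set $K$ is \emph{absorbed} by a node $b$ if it contains no descendant of $b$, and
\[
K\subseteq\Pa(b)\cup\Sib(b),\qquad \Pa(K)\subseteq K\cup\Pa(b),\qquad \Sib(K)\subseteq K\cup\{b\}\cup\Sib(b).
\]
An edge $a\to b$ is \emph{invisible} if $a$ lies in a set $K$ with
\begin{equation}\label{eq:inv}
K\cup\Pa(K)\subseteq\Pa(b),\qquad \Sib(K)\subseteq K\cup\Sib(b).
\end{equation}
\end{definition}

The second notion is modeled on that of \citet{zhang08} for ancestral graphs. A set satisfying \eqref{eq:inv} is absorbed by $b$. Both conditions are closed under unions, so the largest such set is found by repeatedly discarding nodes that violate the condition.

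\begin{lemma}\label{lem:move}
Let $K$ be absorbed by $b$. For each $k\in K$, replace the edges between $k$ and $b$ by $k\to b$, by $k\bi b$, or by both. The resulting graph is equivalent to the original one.
\end{lemma}

\begin{proposition}\label{prop:nec}
If some $\G'\in[\G]$ has an invisible edge $x\to b$ with $x\in\X$ and $b\in\Y^*(\G')$, then the effect of $\X$ on $\Y$ is not identifiable in $[\G]$.
\end{proposition}

\subsection{THE ESSENTIAL GRAPH}\label{sec:ess}

Proposition \ref{prop:nec} refers to the whole class. To make it usable, we direct as many edges as the class allows.

\begin{definition}[\textbf{Reduced graph}]
An ADMG is \emph{reduced} if it is maximal and no node $b$ has a sibling in a set absorbed by $b$.
\end{definition}

\begin{algo}[\textbf{Essential graph}]\label{alg}\upshape
The input is an ADMG $\G$.
\begin{enumerate}[nosep]
\item Fix an order. While some nonadjacent pair $\{a,b\}$, with $a$ before $b$, has a carrier $C$, add $a\bi b$ if $a\in C$, and add $a\to b$ otherwise.
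\item While some node $b$ has a sibling in the largest set $K$ absorbed by $b$, make every node of $K$ a parent of $b$, and then delete the bidirected edges between $K$ and $b$. Call the result $\R$.
\item Take the directed part of $\R$. For each node $u$, add two new parentless \emph{markers}, both pointing to every sibling of $u$. Compute the completed partially directed acyclic graph (CPDAG) of this DAG.
\item Delete the markers and restore the bidirected edges of $\R$. Call the result $\E$, and return $\R$ and $\E$.
\end{enumerate}
\end{algo}

We call $\E$ the \emph{essential graph}. It has directed, undirected and bidirected edges. It \emph{represents} the ADMGs obtained by orienting its undirected edges as in some DAG of the CPDAG in step 3.

\begin{theorem}\label{thm:ess}
The reduced members of $[\G]$ are exactly the graphs represented by $\E$. In particular, $\E$ depends only on $[\G]$.
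\end{theorem}

Step 1 comes from the maximal arid projection of \citet{shpitser18}. Exchanging directed and bidirected edges, with a preference for directed ones, follows the work of \citet{zhang05} and \citet{tian05} on ancestral graphs. The markers play the role of the intervention targets of \citet{hauser12}. \citet{shpitser14} discuss nested equivalence for graphs on four nodes.

\subsection{CAUSAL IDENTIFICATION FORMULA}\label{sec:formula}

A path from $\X$ to $\Y$ in $\E$ is \emph{possibly causal} if each of its edges is undirected or directed towards $\Y$. It is \emph{proper} if no node but the first is in $\X$. Invisible edges of $\E$ are defined by \eqref{eq:inv}, where only directed edges count towards $\Pa$. We can now state the main result.

\begin{theorem}[\textbf{Identification from all equality constraints}]\label{thm:main}
Let $\G$ be an ADMG with essential graph $\E$, and let $\R$ be any graph represented by $\E$. The effect of $\X$ on $\Y$ is identifiable in $[\G]$ if and only if
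\begin{enumerate}[label=(\roman*),nosep]
\item no proper possibly causal path from $\X$ to $\Y$ in $\E$ starts with an undirected edge or an invisible edge, and
\item $\R$ has no hedge.
\end{enumerate}
In that case $\eff=\Phi_\R(f)$ in every causal model with positive observational density $f$, for every member of $[\G]$. The two conditions can be checked from $\G$ in polynomial time.
\end{theorem}

In longitudinal studies, where the g-formula and Verma constraints first arose \citep{robins86}, the temporal order is known. Then no undirected edges are needed.

\begin{corollary}[\textbf{Known order}]\label{cor:order}
Let $\pi$ be an order of $\G$. Obtain $\R_\pi$ by running steps 1 and 2 with this order, allowing only predecessors of $b$ in $K$. The effect is identifiable among the members that have order $\pi$ if and only if $\R_\pi$ has no hedge and no invisible edge from $\X$ to $\Y^*(\R_\pi)$. It then equals $\Phi_{\R_\pi}(f)$.
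\end{corollary}

A class is learned under a faithfulness assumption, so completeness should not rest on unfaithful counterexamples. It does not.

\begin{proposition}\label{prop:faith}
If the criterion of Theorem \ref{thm:main} fails, there are two causal models for one member of $[\G]$ that have different effects and the same positive density $f$. They can be chosen so that $f\in\N(\G')$ only if $\N(\G)\subseteq\N(\G')$ for all state spaces.
\end{proposition}

\subsection{EXAMPLES}

\begin{example}\label{ex:verma}\upshape
Here an effect is identified although no conditional independence holds. Let $\G$ be Figure \ref{fig:verma}(b). It is maximal, and $\{z\}$ is absorbed by $x$. Algorithm \ref{alg} returns Figure \ref{fig:verma}(a) as both $\R$ and $\E$. Graph (c) leads to the same output. A graph with both $z\bi x$ and $z\bi m$ gives $\{z,y\}$ a carrier, so no member contains both (b) and (c).

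The edge $x\to m$ is not invisible, since $y$ is a sibling of $x$ but is neither a parent nor a sibling of $m$. For the effect of $x$ on $y$ we have $\Y^*(\R)=\{z,m,y\}$, and there is no hedge. Hence
\[
f(y\mid do(x))=\sum_{z,m}f(z)\,f(m\mid z,x)\sum_{x'}f(x'\mid z)\,f(y\mid z,x',m).
\]
No knowledge of the causal order is used. The edge $z\to x$ is invisible, so the effect of $z$ on $y$ is not identifiable.
\end{example}

\begin{example}\upshape
Here condition (i) holds and condition (ii) fails. Let $\G$ have the edges $t\to x\to y_1$, $s\to y_2$ and $x\bi y_2\bi y_1$. Then $\E=\G$, and $x\to y_1$ is not invisible because of $t$. The effect of $x$ on $y_1$ equals $f(y_1\mid x)$. For $\Y=\{y_1,y_2\}$, the sets $\{y_1,y_2\}\subseteq\{x,y_1,y_2\}$ form a hedge.
\end{example}

\subsection{PROOF OF THEOREM \ref{thm:main}}\label{sec:proof}

The proof uses Theorem \ref{thm:ess} and Lemmas \ref{lem:path}--\ref{lem:track} in the Appendix. Call an edge $s\to t$ \emph{covered} if $\Pa(t)=\Pa(s)\cup\{s\}$ and $\Sib(s)=\Sib(t)$. The proof of Theorem \ref{thm:ess} shows that the reduced members are linked by reversals of covered edges.

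\begin{proof}[Proof of Theorem \ref{thm:main}]
If (i) fails, Lemma \ref{lem:path} and Proposition \ref{prop:nec} show that the effect is not identifiable. If (ii) fails, Theorem \ref{thm:id} applied to $\R$ shows the same.

Assume (i) and (ii). We show that no member $\G'$ has a hedge, and that $\Phi_{\G'}=\Phi_\R$ on $\N(\G)$. We repeatedly use the following fact.
\begin{quote}
$(*)$ If $\G_1\subseteq\G_2$ are members and $\G_2$ has no hedge, then $\G_1$ has no hedge, and $\Phi_{\G_1}=\Phi_{\G_2}$ on $\N(\G)$.
\end{quote}
Indeed, both formulas give the effect in every causal model for $\G_1$. They are rational in $f$, and the densities of these models are Zariski dense in $\N(\G)$ by Theorem \ref{thm:evans}.

\emph{Reduced members.} Let $\R_1$ be a reduced member with no hedge, and let $\R_2$ arise from it by reversing a covered edge $s\to t$. Let $\Hh$ be $\R_1$ with $s\bi t$ added. It is a member by Lemma \ref{lem:move}. By (i) and Lemma \ref{lem:path}, we cannot have both $s\in\X$ and $t\in\Y^*(\R_1)$. So $\Hh$ has no hedge, by Lemma \ref{lem:hedge} with $K=\{s\}$, and $\Phi_\Hh=\Phi_{\R_1}$ by $(*)$.

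Take a causal model for $\R_2$. Attach to both $s$ and $t$ every hidden variable attached to either. Refactor the product of their two conditional densities so that $s$ comes first. This gives a causal model for $\Hh$ with the same observational density.

It also has the same effect. This is clear if both or neither of $s,t$ lie in $\X$. If exactly one does, the other has no directed path to $\Y$ avoiding $\X$, by (i), since $s-t$ is undirected in $\E$. Then neither of the two conditionals enters $\eff$.

So the effect equals $\Phi_\Hh(f)$ in every causal model for $\R_2$. By Theorem \ref{thm:id}, $\R_2$ has no hedge, and by density $\Phi_{\R_2}=\Phi_\Hh=\Phi_{\R_1}$. Starting from $\R$, this covers all reduced members.

\emph{Other members.} Run steps 1 and 2 of Algorithm \ref{alg} on $\G'$. This gives a sequence of members, each a subgraph or a supergraph of the one before, that ends in a reduced member $\R'$. We have shown that $\R'$ has no hedge. By (i) and Lemma \ref{lem:path}, it has no invisible edge from $\X$ to $\Y^*(\R')$. By Lemma \ref{lem:track}, no graph in the sequence has a hedge. Now $(*)$ gives $\Phi_{\G'}=\Phi_{\R'}=\Phi_\R$.

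\emph{Running time.} Carriers are found by the closure procedure in Appendix \ref{app:prelim}. Each pass of step 1 adds an adjacency, and each pass of step 2 removes a bidirected edge. The CPDAG is computed in polynomial time \citep{meek95a}. Condition (i) takes one graph search for each undirected or invisible edge leaving $\X$. Condition (ii) takes one run of the closure procedure for each district.
\end{proof}

\section{COMPARISON TO IDENTIFICATION IN PAGS}\label{sec:pag}

The algorithms of \citet{jaber19,jaber22} identify an effect when it is the same across all graphs with the same conditional independences.

\begin{proposition}
Every effect identifiable from the PAG of $\G$ satisfies the criterion of Theorem \ref{thm:main}. The converse fails.
\end{proposition}

\begin{proof}
An m-separation in $\G$ gives a conditional independence throughout $\N(\G)$ \citep{richardson23}. If $\G'\in[\G]$, this independence holds in all positive causal models for $\G'$, so it is an m-separation in $\G'$ \citep{meek95b}. By symmetry, all members have the same PAG. Example \ref{ex:verma} refutes the converse.
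\end{proof}

The two methods also differ in form. Identification in a PAG is a recursion that decomposes the graph as it goes. In Theorem \ref{thm:main}, all uncertainty about the graph is confined to condition (i), which extends the amenability condition of \citet{perkovic18} and \citet{perkovic20}. When it holds, one may work with the single ADMG $\R$, and any estimator of $\Phi_\R$ estimates the effect for the whole class.

\section{DISCUSSION}

We have determined which causal effects follow from the equality constraints of a hidden variable model, with no assumption on the causal order or on the pattern of confounding. For discrete data, any method that identifies more must use inequality constraints or additional assumptions.

Our proofs are for discrete observed variables, and we exclude selection bias and cycles. The only background knowledge we treat is a full temporal order. Theorem \ref{thm:main} therefore does not contain the theorem of \citet{perkovic20}, which allows arbitrary edge orientations but assumes no confounding. Partial background knowledge and conditional effects are natural next questions, as is learning $\E$ without a search over all ADMGs.

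\appendix

\section{PRELIMINARIES}\label{app:prelim}

\textbf{Carriers.} Every node of a carrier of $A$ has a directed path to $A$ inside the carrier. The following facts are immediate.
\begin{enumerate}[label=(C\arabic*),nosep]
\item A node of $A$ with no proper descendant in $A$ lies in every carrier of $A$. So each $A\in\A(\G)$ has a largest carrier, $\Car(A)$.
\item If carriers of $B_1$ and $B_2$ meet, their union is a carrier of $B_1\cup B_2$. So if $B_1\subseteq B_2$ and $\Car(B_1)$ meets $\Car(B_2)$, then $\Car(B_1)\subseteq\Car(B_2)$.
\item If $C$ is a carrier of $A$, it remains one when a node of $\Pa(C)$ is added to or removed from $A$.
\item If $C$ is a carrier of $A$ and $t\in C\cup\Pa(C)\cup\Sib(C)$, then $A\cup\{t\}$ has a carrier containing $C$.
\item If $C=\Car(A)$, then $\Pa(C)\cap\Sib(C)\subseteq C$.
\end{enumerate}
We write $\Car'$ for largest carriers in a second graph $\G'$.

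\textbf{The Closure Procedure.} Fix an order and start from $S=V$. Alternately replace $S$ by the ancestors of $A\cap S$ in $\G_S$, and by the district of $\G_S$ that contains the last node of $S$. Stop when $S$ no longer changes. No node of a carrier of $A$ is ever discarded. So $A\in\A(\G)$ exactly when the final $S$ is a carrier of $A$, and then $S=\Car(A)$. In particular, $\Car(A)$ is reachable, so $\A(\G)$ is the family of parametrizable sets of \citet{evans18}.

\subsection{EXISTING RESULTS}

\begin{theorem}[\citealp{tian02b,evans18,evans19}]\label{thm:evans}
Let node $v$ have $n_v$ states. The positive observational densities of causal models for $\G$ lie in $\N(\G)$ and have the same Zariski closure as $\N(\G)$. This closure is irreducible, of dimension $\sum_{A\in\A(\G)}\prod_{v\in A}(n_v-1)$.
\end{theorem}

The constraints defining $\N(\G)$ are polynomial once positive denominators are cleared. So $\N(\G)$ is the set of positive densities in this closure.

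\begin{theorem}[\citealp{tian02a,shpitser06,huang06,richardson23}]\label{thm:id}
If $\G$ has no hedge, then every district of $\G_{\Y^*(\G)}$ is reachable, and $\eff=\Phi_\G(f)$ in every causal model for $\G$ with positive $f$. If $\G$ has a hedge, there are two causal models for $\G$ with the same positive $f$ and different $\eff$.
\end{theorem}

This is often stated in terms of the districts $D$ of $\G_{\Y^*(\G)}$. Such a $D$ is reachable exactly when $\Car(D)=D$, that is, when $\Car(D)$ avoids $\X$. So all of them are reachable exactly when there is no hedge.

\begin{theorem}[\citealp{chickering95,meek95a,andersson97}]\label{thm:cpdag}
Two DAGs are Markov equivalent if and only if they are linked by reversals of edges $s\to t$ with $\Pa(t)=\Pa(s)\cup\{s\}$. Equivalent DAGs have the same unshielded colliders. A CPDAG has no partially directed cycle, and if it contains $a\to b-c$, then it contains $a\to c$. For each node $x$, some DAG in the class directs all undirected edges at $x$ away from $x$.
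\end{theorem}

\section{PROOFS FOR SECTION \ref{sec:nec}}

\begin{lemma}\label{lem:sub}
If $\G\subseteq\Hh$ and $\A(\G)=\A(\Hh)$, then $\G$ and $\Hh$ are equivalent.
\end{lemma}

\begin{proof}
Causal models for $\G$ are causal models for $\Hh$. By Theorem \ref{thm:evans}, the two closures are nested, irreducible and of equal dimension. So they coincide.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:move}]
The set $K$ is absorbed by $b$ in every graph $\G$ obtained in this way. Let $\Hh$ be the one with both edges for all $k\in K$. By Lemma \ref{lem:sub}, it suffices to show $\A(\Hh)\subseteq\A(\G)$.

Let $C$ be a carrier of $A$ in $\Hh$. If $b\notin C$, it is a carrier in $\G$. Otherwise let $C_1$ consist of $C\setminus K$ and those nodes of $A\cap K$ that are siblings of $b$ in $\G$. Every sibling of $K$ outside $K$ is $b$ or a sibling of $b$, so $C_1$ is connected in $\G$. Every node outside $K$ with a child in $K$ is a parent of $b$, and so is every node of $A\cap K$ outside $C_1$. Hence the sterile nodes of $C_1$ are in $A$, and $A\subseteq C_1\cup\Pa(C_1)$ in $\G$.
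\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:nec}]
By Lemma \ref{lem:move}, adding $x\bi b$ gives a member. It has the hedge $\{b\}\subseteq\{x,b\}$, and Theorem \ref{thm:id} applies.
\end{proof}

\section{PROOFS FOR SECTION \ref{sec:ess}}

\subsection{TWO INVARIANTS}

The first invariant below is $\A(\G)$, which \citet{hu20} used for ancestral graphs. It does not suffice here, and the second supplies what is missing. The parity construction in the proof is of the kind used by \citet{shpitser06} and \citet{evans18}.

\begin{lemma}\label{lem:inv}
Let $\G$ and $\G'$ be equivalent.
\begin{enumerate}[label=(\alph*),nosep]
\item $\A(\G)=\A(\G')$. Denote this family by $\A$.
\item Let $A\notin\A$ be nonempty, and let $B_1,B_2\in\A$ satisfy $B_1\triangle B_2\subseteq A\subseteq B_1\cup B_2$. Then $\Car(B_1)$ meets $\Car(B_2)$ if and only if $\Car'(B_1)$ meets $\Car'(B_2)$.
\item Let $A\notin\A$ be nonempty, and let $B,\,A\cup B\in\A$. Then $\Car(B)\subseteq\Car(A\cup B)$ if and only if $\Car'(B)\subseteq\Car'(A\cup B)$.
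\end{enumerate}
\end{lemma}

\begin{proof}
Let each variable be a pair of signs $(\xi_v,\eta_v)$. A \emph{character with support $A$} is a product, over $v\in A$, of one of $\xi_v$, $\eta_v$, $\xi_v\eta_v$.

\emph{Construction.} Let $C$ be a carrier of $B$, and let $\chi=\prod_{v\in B}\sigma_v$ with $\sigma_v\in\{\xi_v,\eta_v\}$. Put $\sigma_v=\xi_v$ for $v\in C\setminus B$. Attach an independent uniform sign $U_e$ to each edge $e$ of a bidirected spanning tree of $C$. For each $w\in B\triangle C$, choose a child $c(w)\in C$. Give each $v\in C$ a conditional density proportional to
\[
1+\rho\,\sigma_v\prod_{e\ni v}U_e\prod_{w:\,c(w)=v}\sigma_w,\qquad \rho=2^{-1/|C|}.
\]
Multiply these and average over the $U_e$. Only the empty and the full product survive, and the result is $1+\chi/2$. With all other nodes uniform, the density proportional to $1+\chi/2$ thus lies in $\N(\G)$. Using two disjoint carriers at once gives $(1+\chi_1/2)(1+\chi_2/2)$ in the same way.

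\emph{Obstruction.} Suppose $f\in\N(\G)$ has a kernel $f_S$ that is a constant multiple of $1+\gamma\chi$, where $\gamma\ne0$ and $\chi$ has nonempty support $A$. We claim $A\in\A(\G)$. As $f_S$ sums to one over the variables in $S$, the set $A$ meets $S$. Run the closure procedure from $S$. Summing out nodes outside $A$ keeps the form of the kernel. So does a district step, because all conditionals are uniform except that of the last node. The final $S$ is connected and its sterile nodes are in $A$. Its kernel depends on all of $A$, so $A\subseteq S\cup\Pa(S)$. This proves the claim, and with the construction it proves (a).

For (b), let $\chi_1=\prod_{v\in B_1}\xi_v$. Let $\chi_2$ have support $B_2$, using $\eta_v$ on $A\cap B_1\cap B_2$ and $\xi_v$ elsewhere. Then $\chi_1\chi_2$ has support $A$. Suppose the two largest carriers are disjoint in $\G$. Then $f\propto(1+\chi_1/2)(1+\chi_2/2)$ lies in $\N(\G)=\N(\G')$. Suppose they meet in $\G'$, and let $C$ be their union. Run the closure procedure for $A$ in $\G'$.

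While $C\subseteq S$, the kernel $f_S$ is a constant multiple of $f$. Indeed, an ancestor step that keeps $C$ sums out no node of $B_1\cup B_2$. After it, the last nodes of $B_1$, of $B_2$ and of $A\cap S$ all lie in $C$. So the conditionals outside $C$ are uniform, and the district step keeps both $C$ and the form of the kernel.

The procedure cannot end with $C\subseteq S$, since $S$ would be a carrier of $A$. So some ancestor step discards a node of $C$. It then also discards a descendant of that node in $(B_1\cup B_2)\setminus A\subseteq B_1\cap B_2$. The new kernel is a multiple of $1+\chi_1\chi_2/4$, and the obstruction gives $A\in\A$. This contradiction proves (b), by symmetry. Part (c) is (b) for $B$ and $A\cup B$, together with (C2).
\end{proof}

\subsection{GRAPHS REDUCED FOR AN ORDER}

Let $\pi$ be an order of $\G$. Call $\G$ \emph{$\pi$-reduced} if it is maximal and no node $b$ has a sibling in a set that precedes $b$ and is absorbed by $b$. A graph is reduced exactly when it is $\pi$-reduced for all its orders.

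Step 1 of Algorithm \ref{alg} preserves $\A(\G)$. To see this, take a carrier that relies on the new edge. Its union with the set $C$ of step 1 is a carrier of the same set without that edge. By Lemmas \ref{lem:sub} and \ref{lem:move}, steps 1 and 2 therefore stay in $[\G]$. If $K$ is restricted to predecessors of $b$, they produce a $\pi$-reduced member and delete no directed edge. By Lemma \ref{lem:inv}(a), all maximal members have the same adjacencies.

\begin{lemma}\label{lem:crit}
Let $b$ be the last node of a set $C$ in some order, and suppose $\Pa(C)\cap\Sib(C)\subseteq C$. Then $K=C\setminus\{b\}$ is absorbed by $b$ unless one of the following holds.
\begin{enumerate}[label=(F\arabic*),nosep]
\item Some $t\in C\cup\Pa(C)\cup\Sib(C)$, $t\neq b$, is not adjacent to $b$.
\item Some child $s$ of $b$ is a sibling of a node of $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose neither holds. Nodes of $K\cup\Pa(K)$ precede $b$, so they are parents or siblings of $b$. A node of $\Pa(K)$ that is a sibling of $b$ lies in $C$. A sibling of $K$ outside $C$ is not a child of $b$. Nor is it a parent of $b$, or it would lie in $C$. So it is a sibling of $b$.
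\end{proof}

\begin{lemma}\label{lem:arid}
In a $\pi$-reduced graph, $\Car(\{b\})=\{b\}$ for every $b$. In particular, there are no bows.
\end{lemma}

\begin{proof}
Otherwise take the last $b$ with $C=\Car(\{b\})\ne\{b\}$. By (C4) and maximality, (F1) fails. Under (F2), $C\cup\{s\}$ would be a carrier of $\{s\}$, contrary to the choice of $b$. So $C\setminus\{b\}$ is absorbed by $b$, by (C5) and Lemma \ref{lem:crit}. It contains a sibling of $b$, a contradiction.
\end{proof}

The next lemma turns each remaining bidirected edge into a statement about $\A$.

\begin{lemma}\label{lem:cert}
Let $\G$ be $\pi$-reduced, and let $a\bi b$ with $a$ before $b$. There is a nonempty set $A\notin\A$, called a \emph{certificate} for this edge, with the following property. Let $\G'$ be any member, possibly $\G$, that contains every directed edge of $\G$ whose tail is a descendant of $b$ in $\G$. Let $B\in\A$ have $a\in\Car(B)$ and contain no proper descendant of $b$ in $\G'$. Then $A\cup B\in\A$ and
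\[
\Car'(B)\cup\{b\}\subseteq\Car'(A\cup B).
\]
Moreover, no such $\G'$ contains $a\to b$.
\end{lemma}

\begin{proof}
We use induction on $b$, from last to first. Let $C=\Car(\{a,b\})$. It contains $a$, so $C\setminus\{b\}$ is not absorbed by $b$, and (F1) or (F2) holds. Put $B^+=B\cup\{b\}$. Since $a\in\Car(B)$, the set $\Car(B)\cup C$ is a carrier of $B^+$. By (C1), $b\in\Car'(B^+)$.

Under (F1), take $A=\{t,b\}$, which is not in $\A$ by maximality. By (C4),
\[
\Car(B)\subseteq\Car(B^+)\subseteq\Car(A\cup B).
\]
Apply Lemma \ref{lem:inv}(c) to $B$ and to $B^+$, noting that $A\cup B^+=A\cup B$.

Under (F2), we have $b\to s\bi k$ with $k\in C\setminus\{b\}$. Take for $A$ a certificate for $k\bi s$. The induction hypothesis applies to $B^+$, so $\Car'(A\cup B^+)$ contains $\Car'(B^+)$ and $s$. As $b\to s$ is in $\G'$, this set is also a carrier of $A\cup B$, by (C3). Hence $b\in\Car'(A\cup B)$. The same argument in $\G$ gives $\Car(B)\subseteq\Car(B^+)\subseteq\Car(A\cup B)$, and Lemma \ref{lem:inv}(c) transfers the outer inclusion to $\G'$.

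Finally, suppose $a\to b$ is in $\G'$, and take $B=\{a\}$. Then $\Car'(A\cup\{a\})$ contains $b$. By (C3) it is a carrier of $A$, which is impossible.
\end{proof}

\begin{lemma}\label{lem:suffix}
Let $\G$ be $\pi$-reduced and let $\G'\in[\G]$ be $\pi'$-reduced. If $\pi$ and $\pi'$ end in the same sequence $U$, then $\G$ and $\G'$ have the same edges at every node of $U$.
\end{lemma}

\begin{proof}
Go through the nodes $b\in U$ from last to first. The edges at later nodes agree, so Lemma \ref{lem:cert} applies in both directions. Thus, for $a$ before $b$, one graph cannot have $a\bi b$ while the other has $a\to b$. The graphs have the same adjacencies and no bows.
\end{proof}

The following lemma is the main step. It shows that members can disagree about the order only across invisible edges.

\begin{lemma}\label{lem:key}
In the setting of Lemma \ref{lem:suffix}, let $W=V\setminus U$, and let $v$ be the last node of $W$ in $\pi'$. Then every edge $v\to c$ of $\G$ with $c\in W$ is invisible in $\G$.
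\end{lemma}

\begin{proof}
Let $\G^+$ be $\G$ with $v\bi c$ added. Let $b$ be the last node of $W$, in $\pi$, for which the largest carrier $C$ of $\{b\}$ in $\G^+$ contains $v$ and $c$. The node $c$ has this property, so $b$ exists. Also $b\ne v$ and $C\subseteq W$.

By Lemma \ref{lem:arid}, $C$ is not connected in $\G$. So $\G_C$ has two districts $C_1$ and $C_2$, and $v,c$ lie in different ones. For each node of $C\setminus\{b\}$ choose a child in $C$, choosing $c$ for $v$. Let $Z$ be the set of nodes whose chosen child lies in the other district, and put
\[
Z_i=Z\cup(\{b\}\cap C_i),\qquad i=1,2.
\]
Then $C_i$ is a carrier of $Z_i$ in $\G$, and $Z_1\triangle Z_2=\{b\}$. Also $v\in Z\subseteq W$, so (C1) gives
\begin{equation}\label{eq:v}
v\in\Car'(Z_1)\cap\Car'(Z_2).
\end{equation}
We rule out (F1) and (F2) for $C$ and $b$ in $\G$.

\emph{Suppose (F1) holds.} Number the districts so that $t\in C_1\cup\Pa(C_1)\cup\Sib(C_1)$, and put $B_1=Z_1\cup\{t\}$. By (C4), $C_1\subseteq\Car(B_1)$. We claim that $v\in\Car'(B_1)$. If $t\in W$, this follows from (C1). If $t\in U$, then $t\bi k$ for some $k\in C_1$, and there are two cases.
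\begin{itemize}
\item Some $z\in Z_1$ is not adjacent to $t$. Lemma \ref{lem:inv}(c), with $A=\{z,t\}$ and $B=Z_1$, gives $\Car'(Z_1)\subseteq\Car'(B_1)$.
\item All of $Z_1$ is adjacent to $t$. Let $A$ be a certificate for $k\bi t$. By Lemmas \ref{lem:cert} and \ref{lem:suffix}, $T=\Car'(A\cup Z_1)$ contains $\Car'(Z_1)$ and $t$. Since $T$ is not a carrier of $A$, some $z\in Z_1$ is sterile in $T$ in $\G'$. Then $z\in\Car'(Z_1)$, and $z$ is not a parent of $t$, so $z\bi t$ is in $\G'$. Hence $\Car'(Z_1)\cup\{t\}$ is a carrier of $B_1$ in $\G'$.
\end{itemize}
In both cases \eqref{eq:v} gives the claim. Now apply Lemma \ref{lem:inv}(b) to $B_1$ and $Z_2$, with $A=\{t,b\}$. It shows that $\Car(B_1)$ meets $\Car(Z_2)$. Their union is a carrier of $Z\cup\{t,b\}$ in $\G$, and it contains $C$. Every node of $Z$ has a child in $C$. By (C3), $\{t,b\}$ has a carrier, contrary to maximality.

\emph{Suppose (F2) holds,} with $b\to s\bi k$ and $k\in C\setminus\{b\}$. If $s\in W$, then $C\cup\{s\}$ is a carrier of $\{s\}$ in $\G^+$, contrary to the choice of $b$. So $s\in U$, and $b\to s$ is in both $\G$ and $\G'$. Number the districts so that $k\in C_1$, and let $A$ be a certificate for $k\bi s$. Lemma \ref{lem:cert} and \eqref{eq:v} give
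\[
C_1\cup\{s\}\subseteq\Car(A\cup Z_1),\qquad \{v,s\}\subseteq\Car'(A\cup Z_1).
\]
By (C3) and the edge $b\to s$, both inclusions persist with $Z_2$ in place of $Z_1$. So $\Car'(Z_2)$ meets $\Car'(A\cup Z_2)$ in $v$. By (C2) and Lemma \ref{lem:inv}(c), $C_2\subseteq\Car(A\cup Z_2)$. This carrier now contains $C\cup\{s\}$, in which every node of $Z_2$ has a child. By (C3) it is a carrier of $A$, a contradiction.

By (C5) in $\G^+$ and Lemma \ref{lem:crit}, $K=C\setminus\{b\}$ is absorbed by $b$ in $\G$. As $\G$ is $\pi$-reduced, $K$ contains no sibling of $b$ in $\G$. But $C$ is connected in $\G^+$, so $b$ is an endpoint of the added edge. Hence $b=c$, and $K\ni v$ satisfies \eqref{eq:inv}.
\end{proof}

Call an order \emph{admissible} if it is an order of some member. By Lemma \ref{lem:suffix} with $U=V$, each admissible $\pi$ has a unique $\pi$-reduced member $\R_\pi$. Let $\T$ be the set of pairs $(a,b)$ such that some member contains $a\to b$.

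\begin{lemma}\label{lem:orders}
Let $\pi$ be admissible.
\begin{enumerate}[label=(\alph*),nosep]
\item Let $\pi'$ be admissible and end in the same sequence $U$ as $\pi$. Let $v$ be the last node before $U$ in $\pi'$. Moving $v$ to any later position before $U$ in $\pi$ gives an admissible order.
\item $\R_\pi$ contains $a\to b$ if and only if $a$ precedes $b$ and $(a,b)\in\T$.
\item If $v\to c$ is in $\R_\pi$, the node $c$ immediately follows $v$, and swapping the two gives an admissible order, then $v\to c$ is invisible in $\R_\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $c\notin U$ immediately follow $v$ in $\pi$. If $v\to c$ is in $\R_\pi$, it is invisible by Lemma \ref{lem:key}, and Lemma \ref{lem:move} lets us replace it by $v\bi c$. In either case we have a member with the swapped order. Repeat.

(b) Let a member with order $\rho$ contain $a\to b$, where $a$ precedes $b$ in $\pi$. Then $\R_\rho$ contains $a\to b$. Turn $\rho$ into $\pi$ by the swaps in (a), placing the last node of $\pi$ first, then the one before it, and so on. Reduce for the new order after each swap. The only directed edges ever deleted point backwards in $\pi$. So $a\to b$ is in $\R_\pi$. The converse is trivial.

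(c) Apply Lemma \ref{lem:key}, with $U$ the part of $\pi$ after $c$.
\end{proof}

\subsection{REDUCED GRAPHS}

Let $U$ be a sequence of nodes and $W=V\setminus U$. Call a member \emph{reduced over $U$} if it has an order ending in $U$ and is $\pi$-reduced for every such order $\pi$. Any member with an order ending in $U$ can be made so without deleting a directed edge, by repeated reduction. If $\R$ is reduced over $U$, then Lemma \ref{lem:orders}(b) gives:
\begin{equation}\label{eq:fw}
\text{if $a,b\in W$, $(a,b)\in\T$, and $b$ is not an ancestor of $a$ in $\R$, then $a\to b$ is in $\R$.}
\end{equation}

\begin{lemma}\label{lem:cov}
Let $\R$ be reduced over $U$. Reversing a covered edge $s\to t$ with $s,t\in W$ gives a member $\R'$ that is reduced over $U$.
\end{lemma}

\begin{proof}
The set $\{s\}$ is absorbed by $t$. Once $s\to t$ is replaced by $s\bi t$, the set $\{t\}$ is absorbed by $s$. By Lemma \ref{lem:move}, $\R'$ is a member. It is maximal and has an order ending in $U$.

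Suppose that, for some such order, a set $K$ preceding $b$ is absorbed by $b$ in $\R'$ and contains a sibling $a$ of $b$. Then $(a,b)\in\T$, while $a\bi b$ is in $\R$. By Lemma \ref{lem:orders}(b), $b\notin U$, so $a,b\in W$. By \eqref{eq:fw}, $b$ is an ancestor of $a$ in $\R$, though not in $\R'$. As $s$ and $t$ share their other parents, this forces $b=s$, and there is a path $t\to m\to\dots\to a$, possibly with $m=a$.

In $\R'$ we have $\Pa(K)\subseteq K\cup\{t\}\cup\Pa(t)$. Following the path backwards from $a$ shows that $m\in K$. So $m$ is a parent or sibling of $s$, and hence of $t$. This gives a cycle or a bow in $\R$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:unique}
Any two members $\R,\R'$ that are reduced over $U$ are linked by reversals of covered edges within $W$.
\end{lemma}

\begin{proof}
We use induction on $|W|$. The case $W=\emptyset$ is Lemma \ref{lem:suffix}. All orders below end in $U$. Let $v$ be the last node of $W$ in an order of $\R'$, and let $P$ be its set of parents in $\R'$. By Lemma \ref{lem:orders}(b), $P=\{a\in W:(a,v)\in\T\}$.

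\emph{Step 1: we may assume that $P$ contains no descendant of $v$ in $\R$.} Otherwise let $m$ be the first such node in an order $\pi$ of $\R$. Let $\rho$ be $\pi$ with $v$ moved to just after $m$. By Lemma \ref{lem:orders}, $\rho$ is admissible, and $m\to v$ is an invisible edge of $\R_\rho$. The parents of $m$ in $\R_\rho$ are its parents in $\R$ other than $v$. By invisibility they lie in $P$, so by the choice of $m$ they are not descendants of $v$ in $\R$. Hence $v\to m$ is in $\R$, and we can choose $\pi$ anew so that $m$ immediately follows $v$.

With this choice, Lemma \ref{lem:orders} shows that $\R_\rho$ is $\R$ with $v\to m$ reversed, and that this edge is invisible in both graphs. So $v$ and $m$ have the same parents apart from each other. Let $K\ni v$ satisfy \eqref{eq:inv} for $m$ in $\R$. All other nodes of $K$ are parents of $v$, so none is a sibling of $v$. Hence $\Sib(v)\subseteq\Sib(m)$, and the reverse inclusion follows in the same way from $\R_\rho$. So $v\to m$ is covered. Reverse it, using Lemma \ref{lem:cov}. Now $v$ has fewer descendants, and we repeat.

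\emph{Step 2: $v$ now has no child in $\R_W$.} By \eqref{eq:fw}, $P$ is the set of parents of $v$ in $\R$. Suppose $v\to c$ is in $\R$, with $c\in W$. This edge is invisible by Lemma \ref{lem:key}, so all nodes of $P$ are parents of $c$ in $\R$. Move $v$ to the end of $W$ in an order of $\R$. By Lemma \ref{lem:orders}, the corresponding member keeps all edges from $P$ to $c$. Reduce it over $(v,U)$, and call the result $\R''$.

By induction, $\R''$ arises from $\R'$ by covered reversals within $W\setminus\{v\}$. By Lemma \ref{lem:cov}, it is reduced over $U$. The parents of $v$ in $\R''$ form the set $P$ and are all parents of $c$, so $c$ is not an ancestor of $v$. As $(v,c)\in\T$, \eqref{eq:fw} puts $v\to c$ in $\R''$. But $v$ is last in $W$ in an order of $\R''$, a contradiction.

Both $\R$ and $\R'$ are now reduced over $(v,U)$, and the induction hypothesis applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ess}]
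The graph $\R$ of Algorithm \ref{alg} is a reduced member. By Lemmas \ref{lem:cov} and \ref{lem:unique} with $U$ empty, the reduced members are exactly the graphs obtained from $\R$ by covered reversals. In the DAG of step 3, every edge out of a marker lies in an unshielded collider, so it is never reversed. Two nodes of $V$ have the same marker parents exactly when they have the same siblings. So the covered reversals of an ADMG are exactly the reversals of Theorem \ref{thm:cpdag} in its marked DAG.
\end{proof}

\section{PROOFS FOR SECTIONS \ref{sec:formula} AND \ref{sec:proof}}

By Theorem \ref{thm:cpdag} applied with the markers, nodes joined by an undirected edge in $\E$ have the same parents and the same siblings in $\E$. A set $K\ni x$ satisfying \eqref{eq:inv} can always be replaced by the district of $x$ within $K$, so we take such sets to be connected in the next proof.

\begin{lemma}\label{lem:path}
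Condition (i) of Theorem \ref{thm:main} fails if and only if some reduced member $\R$ has an invisible edge $x\to b$ with $x\in\X$ and $b\in\Y^*(\R)$.
\end{lemma}

\begin{proof}
Suppose $\R$ has such an edge, with set $K$. The edge starts a proper possibly causal path to $\Y$ in $\E$. If it is undirected in $\E$, we are done, so assume $x\to b$ is in $\E$. If $k-b$ were in $\E$ for some $k\in K$, then $k\ne x$ would have a sibling in $K$. That node would be a sibling and a parent of $b$, a bow. So $K$ consists of parents of $b$ in $\E$. A parent of $K$ in $\E$ is a parent of $b$ in $\R$, and hence in $\E$, as there is no partially directed cycle. So $x\to b$ is invisible in $\E$.

Conversely, let $\langle x,b=w_0,w_1,\dots,w_r\rangle$ be a shortest path violating (i). No directed or undirected edge joins two nonconsecutive $w_i$, since it would give a shorter path or a partially directed cycle. So no undirected edge follows a directed one among the $w_i$. Let $\R$ direct all undirected edges at $x$ away from $x$.

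Suppose the path starts with $x-b$. If $b-w_1$ comes next, then $x-w_1$ is absent by minimality, and there is no directed edge between $x$ and $w_1$. As $\R$ has no new unshielded colliders in its directed part, the whole path is directed in $\R$. The set $\{x\}$ satisfies \eqref{eq:inv} in $\R$.

Suppose the path starts with an invisible edge $x\to b$, with set $K$. If $b-w_1$ came next, then $x\to w_1$ would be invisible too, and the path could be shortened. So the path is directed in $\E$. It remains to check that orienting $\E$ gives $K$ no new parent outside $K$. For $K=\{x\}$ this holds by the choice of $\R$. Otherwise let $w-k$ with $k\in K$. Then $w$ shares a sibling of $k$ in $K$, so $w\in K\cup\Sib(b)$. If $w\bi b$, then $k\bi b$, a bow. So $w\in K$.
\end{proof}

\begin{lemma}\label{lem:hedge}
Let $K\subseteq\Pa(b)$ be absorbed by $b$ in $\Hh$. Obtain $\G$ by deleting the bidirected edges between $K$ and $b$. If $\Hh$ has a hedge, then either $\G$ has a hedge, or $K$ meets $\X$ and $b\in\Y^*(\G)$.
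\end{lemma}

\begin{proof}
Both graphs have the same set $\Y^*$. Let $F'\subseteq F$ be a hedge in $\Hh$. We may assume $b\in F$, since otherwise it is a hedge in $\G$. As in the proof of Lemma \ref{lem:move}, $F\setminus K$ is connected in $\G$, and its sterile nodes lie in $F'$.

Suppose $b\in\Y^*$ and $K\cap\X=\emptyset$. Then $F\setminus K$ meets $\X$. If $F'$ avoids $K$, then $F'\subseteq F\setminus K$ is a hedge in $\G$. Otherwise $(F'\setminus K)\cup\{b\}$ is connected in $\G$, and it forms a hedge with $F\setminus K$.

Suppose $b\notin\Y^*$. Then $b\notin F'$, so $F'$ is connected in $\G$. There is a directed path from $b$ to $F'$ inside $F$. It avoids $K$, and it meets $\X$ because $b\notin\Y^*$. So $(F\setminus K)\cup F'$ is connected in $\G$ and meets $\X$. It forms a hedge with $F'$.
\end{proof}

\begin{lemma}\label{lem:track}
Run steps 1 and 2 of Algorithm \ref{alg}, possibly restricted to an order as in Corollary \ref{cor:order}. Count the additions and the deletions in a pass of step 2 as separate moves. If any graph in the resulting sequence has a hedge, then the last graph $\R$ has a hedge or an invisible edge from $\X$ to $\Y^*(\R)$.
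\end{lemma}

\begin{proof}
Adding edges preserves hedges, and $\Y^*$ never shrinks. By Lemma \ref{lem:hedge}, the last hedge can be lost only in a deletion that leaves a set $K$ meeting $\X$ and satisfying \eqref{eq:inv} for some $b\in\Y^*$. We show that a later pass, at a node $b'$ with largest absorbed set $K'$, keeps the edges from $K$ to $b$ invisible.

If $b'=b$, then $K\subseteq K'$, and $K'$ satisfies \eqref{eq:inv} after the pass.

If $b'\in K$, the new parents of $K$ are the nodes $a\in K'\cap\Sib(b')$. Each lies in $K\cup\Sib(b)$. If $a\bi b$, then $b\in\Sib(K')\subseteq K'\cup\{b'\}\cup\Sib(b')$. This is impossible, since $b$ is a child of $b'$ and is not a sibling of $K$. So $a\in K$. The siblings of $b$ do not change, and \eqref{eq:inv} persists.

If $b'\notin K\cup\{b\}$, then $K$ gains no parent. The node $b$ can lose only the sibling $b'$, and only if $b\in K'$. In that case
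\[
K\cup\Pa(K)\subseteq\Pa(b)\subseteq K'\cup\Pa(b'),\qquad
\Sib(K)\subseteq K\cup K'\cup\{b'\}\cup\Sib(b').
\]
So $K\cup K'$ is absorbed by $b'$, and $K\subseteq K'$ because $K'$ is largest. Hence $b'$ also stops being a sibling of $K$, and \eqref{eq:inv} persists.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:order}]
If the condition fails, then $\R_\pi$ has a hedge, or it acquires one when a bidirected edge is added as in the proof of Proposition \ref{prop:nec}. In both cases the graph is a member with order $\pi$. Suppose the condition holds. By Lemma \ref{lem:suffix}, the restricted algorithm takes every member with order $\pi$ to the same graph $\R_\pi$. Lemma \ref{lem:track} and the fact $(*)$ of Section \ref{sec:proof} finish the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:faith}]
The proof of Theorem \ref{thm:main} gives a member $\Hh$ with a hedge, and Theorem \ref{thm:id} gives two causal models for it. Consider each ADMG $\G'$ on $V$ such that $\N(\G)\not\subseteq\N(\G')$ for some state spaces. By Theorem \ref{thm:evans}, some causal model for $\Hh$ has a positive density outside $\N(\G')$. Append these finitely many models to both of the given models, as independent extra coordinates of the variables. The effects still differ, and the observational densities still agree. The kernels of a product density are the products of the kernels of its factors, and summation recovers each factor. So the product lies in $\N(\G')$ only if every factor does.
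\end{proof}

\end{document}
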